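\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{\Large \sc sharp diameter estimates by counting peaks and pits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip 8pt
\parindent 0pt

\maketitle

\begin{abstract}
We give an elementary proof of Topping's sharp bound for the mean width, and hence
the diameter, of a closed embedded $C^{1,1}$ surface in $\R^3$ in terms of the
positive part of its mean curvature. The proof rests on winding numbers and the
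area formula, and uses no minimal surfaces.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $M$ be a closed connected surface immersed in $\R^3$, and let $H$ be the average
of its principal curvatures. Topping \cite{T98} conjectured in 1998 that the extrinsic
diameter satisfies
\begin{equation}\label{conj}
\diam(M)<\frac1\pi\int_M|H|\,dvol,
\end{equation}
and later proved such a bound with a larger constant \cite{T08}. For convex surfaces,
\eqref{conj} follows from a formula of Minkowski \cite{minkowski}. Simply connected
surfaces of revolution were treated by Helmers \cite{helmers} and Miura \cite{miura21}.

Topping \cite{T26} has now proved \eqref{conj} for all embedded surfaces, as a
consequence of the mean width estimate in Theorem \ref{main} below. That estimate
also implies sharp bounds for surfaces with boundary \cite{T26} and, as Miura
\cite{miura26} showed, for immersed surfaces. Fogagnolo--Mazzieri \cite{FM} and
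Luo--Wei \cite{LW} have used Topping's work to extend Minkowski's inequality beyond
convex surfaces.

The proof in \cite{T26} enlarges the region inside $M$ to its mean-convex hull, whose
plane slices have no holes, and applies a Crofton formula to the boundary of that hull.
It depends on the theorem of Spadaro \cite{spadaro} that this boundary is $C^{1,1}$,
and is minimal away from $M$. Spadaro's theorem is in turn proved using a
time-discrete mean curvature flow with an obstacle.

A second route can be read off from work of Li and Li \cite[Theorem 7.9]{LL}. For a
generic smooth surface, they count components of superlevel sets of height functions
to build a function $W$ on $S^2$ that dominates the support function, and they bound
$(\Delta+2)W$ by the push-forward of $2\max\{H,0\}\,dvol$ under the Gauss map.
Integrating over $S^2$ gives the mean width estimate for such surfaces. Their bound
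requires an analysis of the folds and cusps of the Gauss map, Thom's isotopy lemma,
and a removable singularity argument.

\subsection{New results}

Our contribution is a short proof of Topping's theorem that needs none of this
machinery.

\begin{defn}
For $e\in S^2$, let $h_e:M\to\R$ be the function $h_e(p)=\langle p,e\rangle$. Since $M$
is compact and connected, $h_e(M)$ is an interval. Its length $\w_M(e)$ is the
\emph{width} of $M$ in the direction $e$.
\end{defn}

From now on $M$ is embedded and of class $C^{1,1}$. It bounds a bounded open set $\Om$,
and the outward unit normal $\nu$ is Lipschitz. The second fundamental form
$A(X,Y)=\langle\nabla_X\nu,Y\rangle$ is therefore bounded and defined almost everywhere.
We set $H=\frac12\operatorname{tr}A$ and $H_+=\max\{H,0\}$, and write $\sigma$ for area
measure on $S^2$.

\begin{thm}[Main theorem; Topping {\cite[Theorem 1.4 and Remark 1.5]{T26}}]\label{main}
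Every closed connected $C^{1,1}$ surface $M$ embedded in $\R^3$ satisfies
\begin{equation}\label{main_est}
\int_M H_+\,dvol\geq\frac12\int_{S^2}\w_M(e)\,d\sigma(e)>\pi\diam(M).
\end{equation}
In particular, it satisfies \eqref{conj}.
\end{thm}

\begin{rmk}\label{strict}
As noted in \cite{T26}, only the first inequality needs work. If $p,q\in M$ realise the
diameter, then $\w_M(e)\geq|\langle p-q,e\rangle|$, and the right-hand side has integral
$2\pi\diam(M)$ over $S^2$. Both sides are continuous in $e$, and they differ when
$e\perp p-q$ because $M$ lies in no plane. This gives the strict inequality in
\eqref{main_est}.
\end{rmk}

\begin{rmk}
From \cite{T26} we keep the plan of removing the holes from all slices and then
averaging over planes. However, we remove the holes in the cheapest way, by taking the
\emph{smallest} set $K\supset\Om$ whose slices have none. Minimality alone then forces
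each generic slice to have more peaks than pits on the uncovered part $M\setminus K$ of
the original surface. All integration takes place on $M$, so we need no regularity for
$\partial K$ and never consider its curvature.
\end{rmk}

\section{Proofs}

We begin by expressing the integral of $H$ over a subset of $M$ as an average of signed
counts. For $e\in S^2$, let $S^1_e$ be the circle of unit vectors orthogonal to $e$. On
the open set $M_e:=\{p\in M:\nu(p)\neq\pm e\}$, define
\begin{equation}\label{frame}
\rho:=|e\times\nu|=|\nabla h_e|,\qquad
n:=\frac{\nu-\langle\nu,e\rangle e}{\rho}\in S^1_e,\qquad
T_e:=e\times n=\frac{e\times\nu}{\rho}.
\end{equation}
Suppose that the plane $P_{e,t}:=\{p\in\R^3:\langle p,e\rangle=t\}$ is nowhere tangent
to $M$. Then the slice $\Om\cap P_{e,t}$ is a planar open set with $C^1$ boundary
$M\cap P_{e,t}$ and outward unit normal $n$. Given $v\in S^1_e$, take Cartesian
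coordinates $(x,y)$ on $P_{e,t}$ whose $y$-axis points in the direction $v$, which we
regard as upwards. Near a point $p\in M\cap P_{e,t}$ with $n(p)=v$, the slice has the
form $\{y<f(x)\}$ with $f$ of class $C^1$. We call $p$ a \emph{peak} if $f$ has a strict
local maximum there, and a \emph{pit} if $f$ has a strict local minimum there.

We say that $(e,t,v)$ is \emph{regular} if $P_{e,t}$ is nowhere tangent to $M$, only
finitely many points of $M\cap P_{e,t}$ have $n=v$, and each of them is a peak or a pit.
In that case, for $C\subset M$, we put
$$N_C(e,t,v):=\#\{\text{peaks in }C\}-\#\{\text{pits in }C\}.$$
The next lemma is a local form of the classical Crofton formula for mean curvature. The
curvature computation in its proof is the same as in \cite[Lemma 2.1]{T26}.

\begin{lem}[Local Crofton formula]\label{crofton}
For almost every $e\in S^2$, the triple $(e,t,v)$ is regular for almost every
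$(t,v)\in\R\times S^1_e$. Moreover, for every Borel set $C\subset M$,
\begin{equation}\label{crofton_eq}
\int_C H\,dvol=\frac1{4\pi}\int_{S^2}\int_\R\int_{S^1_e}N_C(e,t,v)\,dv\,dt\,d\sigma(e).
\end{equation}
\end{lem}

\begin{rmk}
We will use the area formula \cite[\S3.2]{federer} in the following form. If $\Phi$ is a
locally Lipschitz map between $C^1$ surfaces in Euclidean spaces, and $B$ is a Borel
subset of its domain, then
$$\int_B|\det d\Phi|\,dvol=\int\#\big(B\cap\Phi^{-1}(z)\big)\,dvol(z).$$
\end{rmk}

\begin{proof}[Proof of Lemma \ref{crofton}]
The area formula for $\nu:M\to S^2$ shows that $M\setminus M_e$ is finite for almost
every $e$. Fix such an $e$. Then only finitely many of the planes $P_{e,t}$ are tangent
to $M$. Consider the locally Lipschitz map
$$\Phi:=(h_e,n):M_e\to\R\times S^1_e.$$
The unit vector $T_e$ is tangent both to the level curve of $h_e$ and to $S^1_e$ at $n$.
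Wherever $\nu$ is differentiable, we can thus write $\nabla_{T_e}n=\kappa T_e$.
Differentiating $\rho n=\nu-\langle\nu,e\rangle e$ along $T_e$ and taking the inner
product with $T_e$ gives $\rho\kappa=A(T_e,T_e)$. In the orthonormal bases
$(\nabla h_e/\rho,T_e)$ and $(\partial_t,T_e)$, the matrix of $d\Phi$ is triangular with
diagonal entries $\rho$ and $\kappa$. Hence
$$|\det d\Phi|=|A(T_e,T_e)|.$$

Let $M^\pm$ be the set of points of $M_e$ at which $\nu$ is differentiable and
$\pm\kappa>0$. By the area formula, for almost every $(t,v)$ the fibre $\Phi^{-1}(t,v)$
is finite and contained in $M^+\cup M^-$. At each point of such a fibre, the graph
function $f$ has $f'=0$ and $f''=-\kappa$, because $n=(-f',1)/\sqrt{1+f'^2}$. So the
points of the fibre in $M^+$ are peaks and those in $M^-$ are pits. This proves the first
assertion. Applying the area formula to $C\cap M^+$ and to $C\cap M^-$, and subtracting,
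we obtain
\begin{equation}\label{one_direction}
\int_C A(T_e,T_e)\,dvol=\int_\R\int_{S^1_e}N_C(e,t,v)\,dv\,dt.
\end{equation}

Now fix a point of $M$ at which $A$ exists. Rotating $e$ through a right angle about
$\nu$ preserves $\sigma$, and rotates $T_e$ through a right angle in the tangent plane.
The two corresponding values of $A(T_e,T_e)$ add up to $2H$, so
$\int_{S^2}A(T_e,T_e)\,d\sigma(e)=4\pi H$. Since $A$ is bounded, we may integrate
\eqref{one_direction} over $e$ and use Fubini's theorem to get \eqref{crofton_eq}.
\end{proof}

We would like a single set $C\subset M$ for which $N_C\geq1$ whenever the plane meets
$M$. The choice $C=M$ works for convex surfaces, but fails for an annular slice, which
has as many pits as peaks. We will discard the part of $M$ that gets covered when all
such holes are filled in.

A \emph{loop} is a continuous closed curve, not necessarily simple. A loop $\gamma$ in a
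plane $Q$ \emph{encloses} a point of $Q\setminus\gamma$ if it has nonzero winding number
about that point.

\begin{defn}
A set $X\subset\R^3$ is \emph{filled} if it contains every point enclosed by a planar
loop in $X$. The \emph{filled hull} $K$ of $\Om$ is the intersection of all filled sets
containing $\Om$.
\end{defn}

\begin{rmk}
This is a variant of the two-convex hull described by Alexander, Kapovitch and Petrunin
\cite[\S4.2]{AKP}, in which one fills only those planar curves that are contractible in
the set; see also Panov--Petrunin \cite{PP}. Part (i) below is proved in the same way as
for that hull. Part (ii) is what replaces the minimal surface theory in \cite{T26}.
\end{rmk}

\begin{lem}\label{hull}
The filled hull $K\supset\Om$ has the following properties.
\begin{enumerate}
\item[(i)] It is filled, bounded and open.
\item[(ii)] If $\Pi$ is an open half-plane of a plane $P\subset\R^3$, then every
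connected component of $K\cap\Pi$ meets $\Om$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Intersections of filled sets are filled, and so are balls. Hence $K$ is filled and
bounded. Suppose that a planar loop $\gamma$ in the interior of $K$ encloses $p$. For all
sufficiently small $a\in\R^3$, the loop $\gamma+a$ lies in $K$ and encloses $p+a$, so $p$
is in the interior of $K$. The interior of $K$ is thus a filled set containing $\Om$, and
must equal $K$.

(ii) Let $U$ be a component of $K\cap\Pi$. It suffices to show that $K\setminus U$ is
filled, because no filled proper subset of $K$ contains $\Om$. If it is not filled, then
some loop $\gamma\subset K\setminus U$, lying in a plane $Q$, encloses a point $p\in U$.
The planes $P$ and $Q$ both contain $p$, so they share a line through $p$. At least one
of the two rays from $p$ along this line stays in $\Pi$. Let $q$ be the first point of
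that ray outside $K$, which exists by (i). Then $[p,q)\subset U$ and $q\notin K$, so the
segment $[p,q]\subset Q$ misses $\gamma$. Therefore $\gamma$ encloses $q$ as well. This
is impossible, since $K$ is filled.
\end{proof}

We can now compare peaks with pits. Each pit will join two peaks, and the resulting graph
will have no cycles. Counting summits against the places where they merge is an old
idea, going back at least to Maxwell \cite{maxwell}, and is used one dimension higher in
\cite{LL}.

\begin{lem}\label{count}
Let $C:=M\setminus K$. If $(e,t,v)$ is regular and $P_{e,t}$ meets $M$, then
$$N_C(e,t,v)\geq1.$$
\end{lem}

\begin{proof}
We work in $P_{e,t}$, with the coordinates $(x,y)$ above. The slices
$D:=\Om\cap P_{e,t}$ and $V:=K\cap P_{e,t}$ are bounded and open in this plane, and
$\emptyset\neq D\subset V$.

\emph{Step 1. For every $s\in\R$ and every component $U$ of $V\cap\{y>s\}$, there is a
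peak $q\in C$ such that $U$ contains all points of $D$ sufficiently near $q$.}

Let $b:=\sup_Uy$. For each $s'\in(s,b)$, the set $U$ contains a component of
$V\cap\{y>s'\}$, and this component meets $D$ by Lemma \ref{hull}(ii). Hence the closure
of $U\cap D$ contains a point $q$ of height $b$. As $U$ is open, $q\notin U$. As $U$ is
relatively closed in $V\cap\{y>s\}$, it follows that $q\notin V$. Thus
$q\in\partial D\setminus V\subset C$.

Because $\partial D$ is $C^1$, the point $q$ has a neighbourhood $B\subset\{y>s\}$ for
which $B\cap D$ is connected. This connected set meets $U$, so it lies in $U$. In
particular $y\leq b$ on $B\cap D$. Therefore $n(q)=v$ and $q$ is not a pit, so $q$ is a
peak by regularity.

We call such a $q$ a \emph{summit} of $U$. Two sets with a common summit intersect, even
if they arise from different values of $s$. Taking $s<\inf_Vy$ shows that $C$ contains at
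least one peak.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[blue!10] plot[domain=-3.2:3.2,samples=90] (\x,{\x*\x*(9-\x*\x)/12}) -- cycle;
\draw[thick] plot[domain=-3.2:3.2,samples=90] (\x,{\x*\x*(9-\x*\x)/12});
\draw[dashed] (-3.7,0) -- (3.7,0);
\draw[very thick,red!70!black]
  plot[domain=-1.3:1.3,samples=40] (\x,{\x*\x*(9-\x*\x)/12-0.4});
\draw[->] (0,0) -- (0,-1.5) node[right] {$R_p$};
\fill (0,0) circle (1.5pt) node[above=2pt] {$p$};
\fill (-2.121,1.6875) circle (1.5pt) node[above=2pt] {summit};
\fill (2.121,1.6875) circle (1.5pt) node[above=2pt] {summit};
\node at (-2.15,0.65) {$U_p$};
\node at (2.15,0.65) {$U_p'$};
\node at (0.8,-0.4) {$\alpha_p$};
\end{tikzpicture}
\caption{The edge associated with a pit $p$, drawn in a region where $V=D$.}
\label{fig}
\end{figure}

\emph{Step 2. A graph whose vertices are the peaks in $C$ and whose edges are the pits
in $C$.}

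For each pit $p\in C$, let $R_p$ be the closed ray pointing vertically down from $p$.
Centre the coordinates at $p$, write $D=\{y<f(x)\}$ nearby, and let
$$\alpha_p:=\{(x,f(x)-\varepsilon):|x|\leq\delta\},\qquad
0<\varepsilon<\min\{f(-\delta),f(\delta)\}.$$
For small $\delta>0$, this arc lies in $D$, crosses $R_p$ exactly once, and has both ends
strictly higher than $p$. There are finitely many pits, so by shrinking $\delta$ we can
also ensure that $\alpha_p$ misses each ray $R_{p'}$ that does not contain $p$.

Let $U_p$ and $U_p'$ be the components of $V\cap\{y>y(p)\}$ containing the two ends of
$\alpha_p$. Choose a summit of each, and regard $p$ as an edge joining these summits; see
Figure \ref{fig}. We allow multiple edges, and edges from a vertex to itself.

\emph{Step 3. The graph has no cycles.}

Suppose that distinct edges $p_1,\dots,p_k$, with $k\geq1$, form a cycle in this order,
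and that $p_1$ has the least height among them. After interchanging $U_{p_i}$ and
$U'_{p_i}$ where necessary, the sets $U'_{p_i}$ and $U_{p_{i+1}}$ have a common summit
for each $i$ modulo $k$. Each of the path-connected sets
$$U'_{p_1},\quad U_{p_2},\ \alpha_{p_2},\ U'_{p_2},\quad\dots,\quad
U_{p_k},\ \alpha_{p_k},\ U'_{p_k},\quad U_{p_1}$$
then intersects the next. All of them lie in $V\setminus R_{p_1}$: the components are
strictly higher than $p_1$, and for $i\neq1$ the arc $\alpha_{p_i}$ misses $R_{p_1}$
because $p_i\notin R_{p_1}$. So the ends of $\alpha_{p_1}$ can be joined by a path in
$V\setminus R_{p_1}$. Together with $\alpha_{p_1}$, this path forms a loop in $V$ that
meets $R_{p_1}$ exactly once, passing from one side to the other. Its winding number
about $p_1$ is $\pm1$. Since $K$ is filled, $p_1\in K$, which contradicts $p_1\in C$.

A nonempty finite graph without cycles has more vertices than edges, and the lemma
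follows.
\end{proof}

\begin{proof}[Proof of the main Theorem \ref{main}]
The set $C=M\setminus K$ is closed by Lemma \ref{hull}(i). For regular $(e,t,v)$, Lemma
\ref{count} gives $N_C\geq1$ when $t\in h_e(M)$, while $N_C=0$ for all other $t$. The
interval $h_e(M)$ has length $\w_M(e)$ and the circle $S^1_e$ has length $2\pi$, so Lemma
\ref{crofton} yields
$$\int_MH_+\,dvol\geq\int_CH\,dvol
\geq\frac1{4\pi}\int_{S^2}2\pi\,\w_M(e)\,d\sigma(e)
=\frac12\int_{S^2}\w_M(e)\,d\sigma(e).$$
The remaining inequality in \eqref{main_est} was proved in Remark \ref{strict}.
\end{proof}

\end{document}
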